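\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Small weights for the minimization of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $F \in \Z[x_0, \ldots, x_n]$ be a form of degree~$d$ that is unstable
  at a prime~$p$ in the sense of Koll\'ar. Elsenhans and Stoll proved that the
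  instability is detected by a weight vector with entries at most
  $2n d^{n-1}/\gcd(d,n+1)$. They conjectured that $d^{n-1}$ suffices and
  confirmed this for $n = 2$. We give a short proof of the conjectured bound
  for all $n$ and~$d$, and hence of both of their theorems.
  The only tool is the pigeonhole principle.
\end{abstract}

\maketitle


\section{Introduction}

A projective hypersurface over~$\Q$ has many equations with integral
coefficients. To \emph{minimize} it at a prime~$p$ is to find one whose
invariants are divisible by~$p$ as little as possible. Koll\'ar~\cite{Kollar}
describes this process as a sequence of steps, each of which makes a unimodular
change of coordinates, multiplies the variables by powers of~$p$, and divides the
equation by a power of~$p$. For extensions of his theory, see \cite{AFK}
and~\cite{SW}. To turn it into an algorithm, one needs to know how large the
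exponents, or \emph{weights}, attached to the variables have to be. Elsenhans and
Stoll~\cite{ES} gave an explicit bound. The purpose of this note is to give a
simpler proof of their result, which also leads to a better bound.

We use the terminology of~\cite{ES}. Throughout, $n, d \ge 1$ are integers,
$p$ is a prime, and a \emph{form} is a homogeneous polynomial
$F \in \Z[x_0, \ldots, x_n]$ of degree~$d$. The least $p$-adic valuation of a
coefficient of~$F$ is denoted by~$v_p(F)$. For a matrix~$T$, we put
${}^T F = F([x_0, \ldots, x_n] \cdot T)$, and $E$ is the identity matrix.
For a vector $u = [u_0, \ldots, u_n]$, we set
\[ \Sigma u = u_0 + \ldots + u_n \qquad\text{and}\qquad
   \|u\| = |u_0| + \ldots + |u_n| \,. \]
Finally, $\one = [1, \ldots, 1]$, and $\langle \cdot, \cdot \rangle$ is the
usual inner product.

\begin{Definition}
  The elements of~$\Z_{\ge 0}^{n+1}$ are called \emph{weight vectors}.
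  Given a weight vector~$w$ and $T \in \GL(n+1, \Z)$, we call a form~$F$
  \emph{unstable} (at~$p$) for~$(T, w)$ when
  \[ v_p\bigl(({}^T F)(p^{w_0} x_0, \ldots, p^{w_n} x_n)\bigr)
       > \frac{d}{n+1} \Sigma w \,. \]
\end{Definition}

\begin{Definition}
  A set~$S$ of weight vectors is \emph{complete} when each form that is unstable
  for some pair~$(T, w)$ is unstable for a pair whose weight vector lies in~$S$.
\end{Definition}

We call a weight vector \emph{primitive} if its entries have greatest common
divisor~$1$ or are all zero. (The zero vector accounts for the forms divisible
by~$p$.)

Koll\'ar asked whether a finite complete set exists \cite[1.9]{Kollar}, and
Elsenhans~\cite{Elsenhans} showed that it does. The main theorem of Elsenhans and
Stoll \cite[Theorem~1.7]{ES} says that for $n \ge 2$, the primitive weight
vectors with
\begin{equation} \label{E:ES}
  0 = w_0 \le w_1 \le \ldots \le w_n \le \frac{2n}{\gcd(d,n+1)} \, d^{n-1}
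\end{equation}
form a complete set. Their proof subdivides the space of weights into polyhedral
cones, bounds the generators of the extremal rays by a computation with
determinants, and then finds small lattice points in the relative interiors of the
cones. They conjectured that the bound can be lowered to~$d^{n-1}$
\cite[Conjecture~1.5]{ES}, and they proved this for $n = 2$ by a separate argument,
which uses Farey intervals and a case distinction modulo~$3$
\cite[Theorem~1.6]{ES}. We are not aware of any other proof of these results.

We will prove the conjecture.

\begin{Theorem} \label{T:main}
  For all $n \ge 1$ and $d \ge 1$, the set~$S_{n,d}$ of primitive weight
  vectors~$w$ with
  \[ 0 = w_0 \le w_1 \le \ldots \le w_n \le d^{n-1} \]
  is complete.
\end{Theorem}

Since $\gcd(d, n+1) \le n+1 \le 2n$, every element of~$S_{n,d}$
satisfies~\eqref{E:ES}. So Theorem~\ref{T:main} contains
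\cite[Theorem~1.7]{ES}, and its case $n = 2$ gives \cite[Theorem~1.6]{ES}.
All we use about the coefficients of a form is that their valuations are
nonnegative integers (or infinite). Therefore, as in~\cite{ES}, one may take any
principal ideal domain with a prime element in place of $\Z$ and~$p$.

The idea is to record a weight vector~$w$, together with the exponent~$e$ of the
power of~$p$ by which the form is divided, in the single vector $dw - e\one$.
These vectors make up a subgroup of index~$d^n$ in~$\Z^{n+1}$. In
Section~\ref{S:split} we show that an element whose norm exceeds the index is the
sum of two shorter elements, each close to a fraction of it. In
Section~\ref{S:proof} we check that both summands again give integral forms and
that one of them again shows instability. Section~\ref{S:dom} deduces that
$S_{n,d}$ is also complete in the stronger sense used in the body of~\cite{ES}.

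The argument in Section~\ref{S:split} combines two classical uses of the
pigeonhole principle: Dirichlet's for simultaneous approximation, and the
comparison of partial sums that produces zero-sum subsequences in a finite abelian
group. Its closest relatives known to us are in integer programming. There
Eisenbrand and Weismantel \cite[Sections 2 and~3]{EW} and Eisenbrand,
Hunkenschr\"oder and Klein \cite[Section~2]{EHK} break a vector into unit steps,
order the steps by means of the Steinitz lemma, and look for a repeated partial
sum. We follow this pattern, but obtain the order by rounding. The description of
instability in terms of coefficients, the passage to primitive increasing vectors
and the notion of dominance are taken from~\cite{ES}. Our proofs do not depend on
any of the cited results.


\section{Splitting lattice vectors} \label{S:split}

\begin{Lemma} \label{L:split}
  Let $\Lambda \subseteq \Z^{n+1}$ be a subgroup of finite index~$m$, and let
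  $u \in \Lambda$ satisfy $\|u\| > m$. Then $u = u' + u''$ with
  $u', u'' \in \Lambda$ such that for each $y \in \{u', u''\}$,
  \begin{enumerate}
    \item $\|y\| < \|u\|$, and
    \item there is a real number $0 \le s \le 1$ with $|y_j - s u_j| < 1$
          for all~$j$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Put $N = \|u\|$. For $\theta \in \R^{n+1}$ with all $0 < \theta_j < 1$, consider
  \[ P(t) = \lfloor t u + \theta \rfloor \in \Z^{n+1} \qquad (0 \le t \le 1) \,, \]
  where each entry is rounded down. The $j$th entry of~$P(t)$ moves monotonically
  from $0$ to~$u_j$ in $|u_j|$ jumps of size~$1$, which occur when
  $t u_j + \theta_j \in \Z$. We choose~$\theta$ so that no two entries jump at the
  same time; once $\theta_0, \ldots, \theta_{j-1}$ are fixed, this excludes only
  finitely many values of~$\theta_j$. Then $P$ runs through $N+1$ values
  \[ 0 = P_0, \; P_1, \; \ldots, \; P_N = u \,, \qquad\text{and}\qquad
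     \|P_l - P_k\| = l - k \quad\text{for $k \le l$.} \]
  Write $P_k = P(t_k)$ with $0 \le t_0 < \ldots < t_N \le 1$.

  Since $N > m$, there are $1 \le k < l \le N$ such that $P_k$ and~$P_l$ lie in
  the same coset of~$\Lambda$. Then
  \[ u' = P_l - P_k \qquad\text{and}\qquad
     u'' = u - u' = (P_N - P_l) + (P_k - P_0) \]
  are in~$\Lambda$. We have $\|u'\| = l - k < N$ and $\|u''\| \le N - l + k < N$,
  which is~(1).

  For~(2), let $s = t_l - t_k$. The vector
  \[ s u - u' = \bigl(t_l u + \theta - P(t_l)\bigr)
                 - \bigl(t_k u + \theta - P(t_k)\bigr) \]
  is a difference of two vectors of fractional parts, so its entries have absolute
  value less than~$1$. This proves (2) for~$u'$, and also for~$u''$, because
  $u'' - (1-s) u = s u - u'$.
\end{proof}


\section{Proof of Theorem~\ref{T:main}} \label{S:proof}

We write forms as $F = \sum_i a_i x^i$, where $i$ runs over the vectors
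in~$\Z_{\ge 0}^{n+1}$ with $\Sigma i = d$. By definition, $F$ is unstable
for~$(E, w)$ if and only if
\begin{equation} \label{E:coeff}
  v_p(a_i) > \ell_i(w) := \frac{d}{n+1} \Sigma w - \langle i, w \rangle
  \qquad\text{for all $i$.}
\end{equation}
We show that the weights can be made small without changing coordinates.

\begin{Proposition} \label{P:small}
  If a form~$F$ is unstable for~$(E, w)$, then it is unstable for~$(E, w')$ with
  a primitive weight vector~$w'$ such that $\min_j w'_j = 0$ and
  $\max_j w'_j \le d^{n-1}$.
\end{Proposition}

\begin{proof}
  Let $\Lambda = d \Z^{n+1} + \Z \one$. This is the group of integral vectors
  whose entries are all congruent to each other modulo~$d$, so it has index~$d^n$
  in~$\Z^{n+1}$. For $u = d z - e \one$ with $z \in \Z^{n+1}$ and $e \in \Z$, we have
  \[ \tfrac{1}{d} \langle i, u \rangle = \langle i, z \rangle - e \in \Z
     \qquad\text{and}\qquad
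     \Sigma u = d \, \Sigma z - (n+1) e \,. \]
  Call $u \in \Lambda$ \emph{admissible} if
  \[ v_p(a_i) + \tfrac{1}{d} \langle i, u \rangle \ge 0
     \qquad\text{for all $i$ with $a_i \neq 0$.} \]
  When $z$ is a weight vector, $u = dz - e\one$ is admissible exactly when
  $v_p\bigl(F(p^{z_0} x_0, \ldots, p^{z_n} x_n)\bigr) \ge e$, and $\Sigma u < 0$
  exactly when $e > \frac{d}{n+1} \Sigma z$. Hence $F$ is unstable for~$(E, z)$
  if and only if, for some $e \in \Z$, the vector $dz - e\one$ is admissible and
  has negative sum.

  In particular, admissible vectors with negative sum exist. Let $u$ be one with
  $\|u\|$ minimal. We claim that $\|u\| \le d^n$. If not, write $u = u' + u''$ as
  in Lemma~\ref{L:split}. Let $y \in \{u', u''\}$, let $s$ be the associated
  number, and let $a_i \neq 0$. The number $\frac{1}{d} \langle i, y - s u \rangle$
  is a weighted average of the entries of $y - su$, so it is greater than~$-1$.
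  Therefore
  \[ v_p(a_i) + \tfrac{1}{d} \langle i, y \rangle
       > (1 - s) \, v_p(a_i)
          + s \bigl(v_p(a_i) + \tfrac{1}{d} \langle i, u \rangle\bigr) - 1
       \ge -1 \,. \]
  The left hand side is an integer, so it is nonnegative. Thus $u'$ and~$u''$ are
  both admissible. As $\Sigma u' + \Sigma u'' = \Sigma u < 0$, one of them has
  negative sum. Both are shorter than~$u$, so this contradicts the choice of~$u$
  and proves the claim.

  Now put $e = -\min_j u_j$ and $z = \frac{1}{d}(u + e \one)$. Then $z$ is a weight
  vector with smallest entry~$0$, the form~$F$ is unstable for~$(E, z)$, and
  \[ d \max_j z_j = \max_j u_j - \min_j u_j \le \|u\| \le d^n \,. \]
  Finally, write $z = g w'$ with $g \in \Z_{\ge 1}$ and $w'$ primitive.
  By~\eqref{E:coeff}, we have
  $v_p(a_i) \ge v_p(a_i)/g > \ell_i(z)/g = \ell_i(w')$ for all~$i$,
  so $F$ is unstable for~$(E, w')$.
\end{proof}

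\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $F$ be unstable for~$(T, w)$. Applying Proposition~\ref{P:small}
  to~${}^T F$, we find that $F$ is unstable for~$(T, w')$, where the increasing
  rearrangement~$w''$ of~$w'$ lies in~$S_{n,d}$. Permuting the variables does not
  change~$v_p$, so $F$ is unstable for~$(QT, w'')$ with a suitable permutation
  matrix~$Q$.
\end{proof}

\begin{Example}
  Take plane cubics, so that $n = 2$, $d = 3$ and $d^n = 9$. If $F$ is unstable for
  $(E, [0,3,4])$, then $u = 3 \cdot [0,3,4] - 8 \cdot \one = [-8, 1, 4]$ is
  admissible. It has norm~$13$, and
  \[ [-8, 1, 4] = [-6, 0, 3] + [-2, 1, 1] \]
  is a splitting as in Lemma~\ref{L:split}, with $s = \frac{3}{4}$ and
  $s = \frac{1}{4}$, respectively. The first summand has negative sum and equals
  $3 \cdot [0,2,3] - 6 \cdot \one$. So $F$ is unstable for $(E, [0,2,3])$.
\end{Example}


\section{Dominance} \label{S:dom}

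Following \cite[Section~3]{ES}, we say that $w'$ \emph{dominates}~$w$ when
instability for~$(E, w)$ implies instability for~$(E, w')$, for all forms.
Elsenhans and Stoll actually establish that their sets dominate all weight vectors
up to permutation, so that the small weight vector can be chosen independently of
the form. The same holds here.

\begin{Corollary} \label{C:dom}
  Every weight vector~$w$ has a permutation that is dominated by an element
  of~$S_{n,d}$.
\end{Corollary}

\begin{proof}
  Let $m_i$ be the least nonnegative integer greater than~$\ell_i(w)$.
  By~\eqref{E:coeff}, the form $\sum_i p^{m_i} x^i$ is unstable for~$(E, w)$.
  Let $w'$ be the vector that Proposition~\ref{P:small} provides for this form.
  If $\sum_i a_i x^i$ is any form that is unstable for~$(E, w)$, then
  $v_p(a_i) \ge m_i > \ell_i(w')$ for all~$i$. So $w'$ dominates~$w$.
  Now apply to both vectors a permutation that sorts~$w'$.
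\end{proof}

\begin{Remark}
  For $n = 2$, there is little room for improvement in Corollary~\ref{C:dom}.
  By the computations in \cite[Section~4 and Table~1]{ES}, an entry equal to~$d$
  is needed when $d = 3$, and the best bound is $d - 2$ when $d \equiv 3 \bmod 6$
  and $15 \le d \le 150$. We make no claim about optimality for $n \ge 3$.
\end{Remark}


\begin{thebibliography}{EHK18}

\bibitem[AFK19]{AFK}
H.~Abban, M.~Fedorchuk and I.~Krylov,
\emph{Stability of fibrations over one-dimensional bases},
arXiv:1912.08779.

\bibitem[EHK18]{EHK}
F.~Eisenbrand, C.~Hunkenschr\"oder and K.-M.~Klein,
\emph{Faster algorithms for integer programs with block structure},
arXiv:1802.06289.

\bibitem[EW17]{EW}
F.~Eisenbrand and R.~Weismantel,
\emph{Proximity results and faster algorithms for integer programming using the
Steinitz lemma}, arXiv:1707.00481.

\bibitem[Els]{Elsenhans}
A.-S.~Elsenhans, \emph{Good models for cubic surfaces}, preprint.

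\bibitem[ES21]{ES}
A.-S.~Elsenhans and M.~Stoll, \emph{Minimization of hypersurfaces},
arXiv:2110.04625. Numbering refers to the version dated October~11, 2023.

\bibitem[Kol97]{Kollar}
J.~Koll\'ar,
\emph{Polynomials with integral coefficients, equivalent to a given polynomial},
Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

\bibitem[SW25]{SW}
K.~Stern and S.~Wewers,
\emph{Models of hypersurfaces and Bruhat--Tits buildings},
arXiv:2501.02638.

\end{thebibliography}

\end{document}
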